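\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}

\title{The Distribution of Steinitz Classes of Quartic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Steinitz classes of the quadratic, cubic, $S_4$ quartic and $S_5$ quintic extensions of a number field $F$ are known to be equidistributed in its class group. We determine the distribution for the family of all quartic extensions, and show that it is uniform if and only if the class number $h_F$ is odd. The proportion of quartic extensions with a relative integral basis is always less than $2/h_F$, the constant $2$ is best possible, and the proportion exceeds $1.93/h_F$ for 100\% of imaginary quadratic fields $F$. For other Galois groups the bias can be arbitrarily large. All results are unconditional.
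\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By a theorem of Steinitz, if $K/F$ is an extension of number fields of degree $n$, then $\OO_K\cong\OO_F^{n-1}\oplus\mathfrak a$ as an $\OO_F$-module, for an ideal $\mathfrak a$ whose class $\St(K/F)\in\Cl_F$ is uniquely determined. This \emph{Steinitz class} is trivial exactly when $K/F$ has a relative integral basis. It is natural to guess that, when the degree $n$ extensions of $F$ are ordered by the norm $D_{K/F}$ of the relative discriminant, each class occurs with probability $1/h_F$. Kable and Wright \cite{KW} proved this for $n=2$ and $3$, and Bhargava, Shankar and Wang \cite{BSW} proved it for $S_n$-extensions when $n\le 5$. As Lynch \cite{Ly} points out, this answers the question in degrees $2$, $3$ and $5$, but not in degree $4$, where a positive proportion of extensions have Galois group $D_4$.

Our first theorem settles the quartic case. Extensions are counted up to $F$-isomorphism, and ``unramified'' includes the infinite places unless we say otherwise. For $c\in\Cl_F$, put
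$$P_F(c)=\lim_{X\to\infty}\frac{\#\{K : [K:F]=4,\ D_{K/F}\le X,\ \St(K/F)=c\}}{\#\{K : [K:F]=4,\ D_{K/F}\le X\}}.$$

\begin{theorem}\label{law}
For every number field $F$ and every $c\in\Cl_F$, the limit exists and
$$P_F(c)=\frac1{h_F}\Big(1+\sum_{\chi}\delta_\chi\,\chi(c)\Big).$$
Here $\chi$ runs over the characters of $\Cl_F$ of order $2$, and $\delta_\chi$ is the density of the quartic extensions that contain the unramified quadratic extension attached to $\chi$. Every $\delta_\chi$ is positive, and $\sum_\chi\delta_\chi<1$.
\end{theorem}

A formula for $\delta_\chi$ is given in (\ref{delta}). The following is immediate.

\begin{cor}\label{iff}
The Steinitz classes of the quartic extensions of $F$ are equidistributed if and only if $h_F$ is odd. If $h_F$ is even, then the most frequent classes are exactly the squares, and $1<h_FP_F(1)<2$.
\end{cor}

The bias is usually large. For a fundamental discriminant $D$, let $\chi_D=\left(\frac D\cdot\right)$, and put
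$$g_p(x)=\frac{1-x/p^2}{1-x/p},\qquad t_p(D)=\frac{g_p(1)g_p(\chi_D(p))+g_p(-1)g_p(-\chi_D(p))}2 .$$
For odd $p$, let $\beta_p(D)=p^{-4}$ if $p\nmid D$, and $\beta_p(D)=0$ otherwise. Let $\beta_2(D)$ be $9/2048$, $1/256$ or $1/16$ according as $D$ is odd, $D\equiv4\pmod 8$, or $8\mid D$.

\begin{theorem}\label{typical}
For 100\% of quadratic fields $F$, ordered by the absolute value of their discriminant $D$,
$$h_FP_F(1)=1+\gamma_D\prod_p\Big(1+\frac{\beta_p(D)}{t_p(D)}\Big)^{-1}+O\big((\log|D|)^{-1/3}\big),$$
where $\gamma_D=1$ if $D<0$ and $\gamma_D=4/5$ if $D>0$. In particular, $h_FP_F(1)>1.93$ for 100\% of imaginary quadratic fields, and $h_FP_F(1)>1.74$ for 100\% of real quadratic fields.
\end{theorem}

For base fields of higher degree we have a lower bound, which shows that Corollary \ref{iff} is sharp.

\begin{theorem}\label{general}
If $F$ is totally imaginary of degree $n$ and discriminant $D_F$, then
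$$h_FP_F(1)\ge1+\frac{\zeta_F(4)}{\zeta_F(2)}-O_n\Big(\frac{(\log|D_F|)^n}{\#\Cl_F[2]}\Big).$$
The supremum of $h_FP_F(1)$ over all number fields is $2$.
\end{theorem}

For other Galois groups, it is asked in \cite{Ly} what proportion of extensions have an integral basis, and when the realizable classes are equally likely. Equidistribution results for abelian extensions are due to Foster \cite{Fo}, Bekyel \cite{Be}, Agboola \cite{Ag} and Lynch \cite{Ly}. We show that equidistribution fails for some group over every field with $h_F>1$, and that there is no bound on the size of the failure. For a prime $\ell$, let $G_\ell=C_2\wr C_\ell\subset S_{2\ell}$, so that $G_2=D_4$.

\begin{theorem}\label{wreath}
The Steinitz classes of the degree $2\ell$ extensions of $F$ with group $G_\ell$ have a limiting distribution $P_{F,\ell}$, in which every class has positive probability. It is uniform if and only if $\ell\nmid h_F$. For $F=\Q(\sqrt{1-2^{\ell+2}})$, we have
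$$h_FP_{F,\ell}(1)=\ell+O(3^{-\ell}).$$
\end{theorem}

We count towers of extensions as in Cohen, Diaz y Diaz and Olivier \cite{CDO} and Kl\"uners \cite{Kl}. That a subfield shared by a positive proportion of a family can distort its statistics is known from work of Wood \cite{Wo} and of Bartel and Lenstra \cite{BL}. Friedrichsen and Keliher \cite{FK} proved that $D_4$ extensions outnumber $S_4$ extensions over almost all quadratic fields. We use their device of isolating the unramified terms in the $D_4$ constant and studying the resulting $L$-values by orthogonality of genus characters. They need only a lower bound for these terms. Theorem \ref{typical} requires an asymptotic formula both for them and for the sum of all the ramified terms.

Section 2 contains the field counting and the proof of Theorem \ref{law}. Section 3 estimates the sums of $L$-values that arise. Theorems \ref{typical}, \ref{general} and \ref{wreath} are proved in Section 4, and Section 5 gives numerical examples.

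\section{Counting Extensions and Proof Strategy}

For a number field $L$, we write $\kappa_L$ for the residue of $\zeta_L(s)$ at $s=1$ and $(r_1(L),r_2(L))$ for its signature. The relative discriminant of $L/F$ is $\fd_{L/F}$, and $D_{L/F}=\N\fd_{L/F}$. We rely on two counting theorems.

\begin{theorem}[Cohen, Diaz y Diaz, Olivier \cite{CDO}; Kable, Wright \cite{KW}]\label{quad}
The number of quadratic extensions $K/L$ with $D_{K/L}\le Y$ is asymptotic to $\kappa_LY/(2^{r_2(L)}\zeta_L(2))$. Their Steinitz classes are equidistributed in $\Cl_L$.
\end{theorem}

\begin{theorem}[Bhargava, Shankar, Wang \cite{BSW}]\label{S4}
The number of $S_4$ quartic extensions $K/F$ with $D_{K/F}\le X$ is asymptotic to $s_FX$, where
$$s_F=\frac{\kappa_F}2\Big(\frac{10}{24}\Big)^{r_1(F)}\Big(\frac1{24}\Big)^{r_2(F)}\prod_\fp\big(1+\N\fp^{-2}-\N\fp^{-3}-\N\fp^{-4}\big).$$
Their Steinitz classes are equidistributed in $\Cl_F$.
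\end{theorem}

Two quadratic characters of $L$ with the same conductor differ by a character unramified outside $2\infty$. Hence, for every integer $k\ge1$,
\begin{equation}\label{mult}
\#\{K:[K:L]=2,\ D_{K/L}=k\}\ll_{[L:\Q]}\#\Cl_L[2]\cdot\#\{\mathfrak a\subset\OO_L:\N\mathfrak a=k\}.
\end{equation}
Similarly, for fixed $F$ and $\ell$, there are $O(k^\epsilon)$ cyclic extensions $L/F$ of degree $\ell$ with $D_{L/F}=k$. For such an $L$, define
$$m(L)=\frac{\kappa_L}{2^{r_2(L)}\zeta_L(2)D_{L/F}^2},\qquad \mathcal N_L=\N_{L/F}(\Cl_L)\subset\Cl_F.$$
By class field theory, $\mathcal N_L$ has index $\ell$ if $L/F$ is unramified, and is all of $\Cl_F$ otherwise.

\begin{prop}\label{towers}
Let $\ell$ be prime and $c\in\Cl_F$. The number of $G_\ell$-extensions $K/F$ with $D_{K/F}\le X$ and $\St(K/F)=c$ is asymptotic to
\begin{equation}\label{towercount}
\frac X{\ell h_F}\Bigg(\sum_{L\ \mathrm{ramified}}m(L)+\ell\sum_{\substack{L\ \mathrm{unramified}\\ c\in\mathcal N_L}}m(L)\Bigg),
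\end{equation}
where the sums are over cyclic extensions $L/F$ of degree $\ell$, and converge. Only $o(X)$ other extensions of degree $2\ell$ with $D_{K/F}\le X$ contain such an $L$.
\end{prop}

\begin{proof}
Fix $L$, and let $K\subset\overline F$ be quadratic over $L$. Then $D_{K/F}=D_{L/F}^2D_{K/L}$. An ideal $\mathfrak A$ of $L$, viewed as an $\OO_F$-module, has Steinitz class $\St(L/F)[\N_{L/F}\mathfrak A]$. Writing $\OO_K\cong\OO_L\oplus\mathfrak A$ therefore gives
$$\St(K/F)=\St(L/F)^2\,\N_{L/F}\St(K/L)=[\fd_{L/F}]\,\N_{L/F}\St(K/L).$$
By Theorem \ref{quad}, there are $(m(L)+o(1))X$ such $K$ with $D_{K/F}\le X$, and their classes $\St(K/F)$ are equidistributed in $[\fd_{L/F}]\mathcal N_L$. This coset is $\Cl_F$ if $L/F$ is ramified, and $\mathcal N_L$ otherwise.

The Galois group of $K/F$ is a transitive subgroup of $G_\ell$. If it contains a transposition, it contains all $\ell$ transpositions of $G_\ell$, and so equals $G_\ell$. A prime $\fp\nmid2\fd_{L/F}$ that divides $\fd_{K/F}$ exactly once has inertia generated by a transposition. So if the group is not $G_\ell$, then $D_{K/L}$ is squarefull away from the primes dividing $2D_L$. By (\ref{mult}), this happens for $O_{L,\epsilon}(X^{1/2+\epsilon})$ fields $K$.

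To sum over $L$, we need a uniform bound. We have $h_L\ll|D_L|^{1/2+\epsilon}$, and the convexity bound for $\zeta_L$ shows that $L$ has $O(|D_L|^{1/4+\epsilon}Y)$ ideals of norm at most $Y$. By (\ref{mult}), the number of $K\supset L$ with $D_{K/F}\le X$ is $O_{F,\ell,\epsilon}(XD_{L/F}^{-5/4+\epsilon})$. Since $\sum_LD_{L/F}^{-5/4+\epsilon}$ converges, dominated convergence allows us to sum both of the previous estimates over $L$.

Finally, a $G_\ell$-extension has two automorphisms, hence $\ell$ conjugates in $\overline F$, and it has exactly one subfield of degree $\ell$ over $F$. Each isomorphism class has thus been counted $\ell$ times.
\end{proof}

Only the group $A_4$ remains. For it we use the bound
$$\#\Cl_E[2]\ll_{d,\epsilon}|D_E|^{\frac12-\frac1{2d}+\epsilon}$$
for fields $E$ of degree $d$, due to Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao \cite{B+}.

\begin{lemma}\label{A4}
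There are $o(X)$ quartic $A_4$-extensions $K/F$ with $D_{K/F}\le X$.
\end{lemma}

\begin{proof}
Let $n=[F:\Q]$. In the normal closure of $K/F$, let $E$ be the cyclic cubic extension of $F$, with conductor $\ff$, and let $M\supset E$ be a sextic extension of $F$. The field $M$ determines $K$ up to isomorphism. The three-dimensional irreducible representation of $A_4$ is induced from the character of $M/E$, so $\fd_{K/F}=\ff^2\,\N_{E/F}\fd_{M/E}$. The ideal $\fd_{K/F}$ is a square, so $D_{M/E}$ is a perfect square not exceeding $X/\N\ff^2$. Summing (\ref{mult}) over these squares, and then over the fields $E$ with $\N\ff=k$, bounds the count by
$$\ll X^\epsilon\sum_{k\le\sqrt X}k^{1-\frac1{3n}}\,\frac{\sqrt X}k\ll X^{1-\frac1{6n}+\epsilon}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
The groups $C_4$ and $V_4$ contribute $o(X)$ by Proposition \ref{towers}, and $A_4$ contributes $o(X)$ by Lemma \ref{A4}. If $L_\chi$ is the unramified extension attached to $\chi$, then $1+\chi$ is twice the indicator function of $\mathcal N_{L_\chi}$. By Theorem \ref{S4} and (\ref{towercount}), the number of quartic extensions with Steinitz class $c$ is asymptotic to
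$$\frac X{h_F}\Big(s_F+\frac12\sum_{[L:F]=2}m(L)+\frac12\sum_\chi m(L_\chi)\chi(c)\Big).$$
This proves the theorem, with
\begin{equation}\label{delta}
\delta_\chi=\frac{m(L_\chi)}{2s_F+\sum_{[L:F]=2}m(L)}.\qedhere
\end{equation}
\end{proof}

To measure the bias, we rewrite (\ref{delta}) in terms of $L$-values. Let $\psi$ be the Hecke character of a quadratic extension $L/F$. Put $q(\psi)=D_{L/F}$ and $u(\psi)=2^{-j}$, where $j$ is the number of real places of $F$ that ramify in $L$, and let
$$W(\psi)=\frac{L(1,\psi)}{L(2,\psi)}>0.$$
Since $\zeta_L(s)=\zeta_F(s)L(s,\psi)$, we may cancel a factor $\kappa_F/(4^{r_2(F)}\zeta_F(2))$ to get
\begin{equation}\label{UT}
h_FP_F(1)=1+\frac U{T+\sigma_F},\qquad U=\sum_{\psi\ \mathrm{unramified}}W(\psi),\qquad T=\sum_{\psi}\frac{u(\psi)W(\psi)}{q(\psi)^2}.
\end{equation}
Both sums are over characters of order exactly $2$, and $0<\sigma_F\ll_{[F:\Q]}1$. Our remaining task is to compare $U$ with $T$.

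\section{Typical Behavior of $L$-values in Genus Families}

Let $H$ be the group of characters of order dividing $2$ of the narrow class group of $F$. When $F$ is quadratic, these are the genus characters. Two quadratic characters lie in the same coset of $H$ exactly when they agree on $\OO_\fp^\times$ for every finite prime $\fp$, so $q(\psi)$ is constant on cosets. We estimate $T$ one coset at a time.

\subsection{A Bound for Every Coset}

\begin{lemma}\label{coset}
Let $F$ have degree $n\ge2$, and put
$$U^+=\sum_{1\ne\chi\in H}W(\chi),\qquad M_F=\zeta_F\Big(1+\frac1{\log|D_F|}\Big).$$
Then $U^+\ge\frac12\#H-O_n(M_F)$. Moreover, for every quadratic character $\psi\notin H$,
$$\sum_{\chi\in H}W(\psi\chi)\le U^++O_n\big(M_F\,q(\psi)^{3/\log|D_F|}\big).$$
\end{lemma}

\begin{proof}
Let $\varphi(\fn)=\#(\OO_F/\fn)^\times$. For a character $\xi$ with $\xi^2=1$, set
$$S(\xi,Z)=\sum_\fn\xi(\fn)\frac{\varphi(\fn)}{\N\fn^2}e^{-\N\fn/Z}=\frac1{2\pi i}\int_{(1)}\frac{L(1+s,\xi)}{L(2+s,\xi)}\Gamma(s)Z^s\,ds.$$
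If $\xi\neq1$, moving to the line $\mathrm{Re}\,s=-1/2$ and using the convexity bound gives
$$S(\xi,Z)=W(\xi)+O_n\big((|D_F|q(\xi)/Z)^{1/2}\big).$$
Take $Z=(|D_F|q)^3$, where $q=1$ for the first assertion and $q=q(\psi)$ for the second. As $\#H\ll_n|D_F|$, these error terms sum to $O_n(1)$ over $H$ or over $\psi H$. For $\theta=1/\log|D_F|$, we have $e^{-x}\le x^{-\theta}$ for all $x>0$, and so
$$S(1,Z)\le Z^\theta M_F=e^3q^{3\theta}M_F.$$

By orthogonality, $\sum_{\chi\in H}\chi(\fn)\ge0$ for every $\fn$. Keeping only the term $\fn=\OO_F$ gives $\sum_\chi S(\chi,Z)\ge\frac12\#H$, which proves the first assertion. Using $\psi(\fn)\le1$ gives $\sum_\chi S(\psi\chi,Z)\le\sum_\chi S(\chi,Z)$, which proves the second.
\end{proof}

\subsection{Two Estimates for Quadratic Characters}

For the rest of this section, $X$ is large and $\lambda=\log X$. The letter $D$ denotes the discriminant of a quadratic field, and $\omega(D)$ its number of prime factors. For an integer $a\neq0$, let
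$$R_a(D)=\prod_{p\mid D,\ p>2}\Big(1+\Big(\frac ap\Big)\Big).$$

\begin{lemma}\label{Ra}
If $a$ is not a square and $|a|\le\sqrt X$, then $\sum_{|D|\le X}R_a(D)\ll X\log(2|a|)$.
\end{lemma}

\begin{proof}
The character $\eta=\left(\frac{4a}\cdot\right)$ is nonprincipal, and $R_a(D)$ is the value of the nonnegative function $1*\eta$ at the odd part of $|D|$. Each odd part arises from $O(1)$ discriminants. The hyperbola method gives $\sum_{k\le X}(1*\eta)(k)=XL(1,\eta)+O(|a|\sqrt X)$, and $L(1,\eta)\ll\log(2|a|)$.
\end{proof}

The next lemma is a standard mean square argument, which we include for completeness.

\begin{lemma}\label{trunc}
Uniformly for $V\ge1$, $Z\ge2$ and $1\le\sigma\le2$,
$$\sum_{|D|\le V}\Big|L(\sigma,\chi_D)-\sum_{k\le Z}\frac{\chi_D(k)}{k^\sigma}\Big|\ll VZ^{-1/8}.$$
\end{lemma}

\begin{proof}
Let $B=\max(Z,V^{2/3})$. By the P\'olya--Vinogradov inequality, the terms $k>B$ of $L(\sigma,\chi_D)$ contribute $O(B^{-1/4}\log B)=O(Z^{-1/8})$. We may therefore assume that $B=V^{2/3}>Z$. When $k$ is not a square, $d\mapsto\left(\frac dk\right)$ is a nonprincipal character of modulus dividing $4k$. Extending the sum to all integers $|d|\le V$ and applying P\'olya--Vinogradov again, we find
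$$\sum_{|D|\le V}\Big|\sum_{Z<k\le B}\frac{\chi_D(k)}{k^\sigma}\Big|^2\ll V\sum_{\substack{k,k'>Z\\kk'=\square}}\frac1{kk'}+\sum_{k,k'\le B}\frac{\log B}{\sqrt{kk'}}\ll VZ^{-1/4}.$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Cosets of Small Conductor}

Let $F=\Q(\sqrt D)$, and call $\psi$ \emph{biquadratic} if its field $L$ is biquadratic over $\Q$. By the Hardy--Ramanujan theorem, all but $o(X)$ of the discriminants $|D|\le X$ satisfy
\begin{equation}\label{HR}
\lambda^{0.69}\le2^{\omega(D)}\le\lambda^{0.7}.
\end{equation}

\begin{lemma}\label{biq}
For all but $o(X)$ discriminants $|D|\le X$, every quadratic character $\psi$ of $\Q(\sqrt D)$ with $q(\psi)\le\lambda^{2/3}$ is biquadratic.
\end{lemma}

\begin{proof}
Suppose that $L=F(\sqrt\alpha)$ is a counterexample, and let $a$ be the squarefree integer in the square class of $\N_{F/\Q}\alpha$. If $a=1$, then Hilbert's Theorem 90 gives $\alpha\in\Q^\times F^{\times2}$, and $L$ is biquadratic. So $a\ne1$. If $p\mid a$, then $\alpha$ has odd valuation at a prime above $p$, and $p\mid q(\psi)$. Thus $|a|\le\lambda^{2/3}$.

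Since $a$ is a norm from $F$, we have $\left(\frac ap\right)=1$ for every odd $p\mid D$ with $p\nmid a$. Hence $R_a(D)\ge2^{\omega(D)-\omega(a)-1}$. By Lemma \ref{Ra}, the number of such $D$ satisfying (\ref{HR}) is
$$\ll\lambda^{-0.69}\sum_{0<|a|\le\lambda^{2/3}}2^{\omega(a)}X\log(2|a|)\ll X\lambda^{2/3-0.69}(\log\lambda)^2=o(X).\qedhere$$
\end{proof}

For $f\ge1$, let $\PP(D,f)$ be the set of ordered pairs $(d_1,d_2)$ with $d_1d_2=Df^2$, where each $d_i$ is $1$ or the discriminant of a quadratic field. Let $\PP^*(D,f)$ be the same set with $(1,D)$ and $(D,1)$ removed. By the conductor-discriminant formula, $(d_1,d_2)\mapsto\Q(\sqrt{d_1},\sqrt{d_2})$ maps $\PP^*(D,f)$ two-to-one onto the fields of the biquadratic $\psi$ with $q(\psi)=f^2$, and every biquadratic $\psi$ arises for some $f$. Moreover,
$$W(\psi)=A(d_1)A(d_2),\qquad\text{where}\quad A(d)=\frac{L(1,\chi_d)}{L(2,\chi_d)}.$$

Factor each discriminant into prime discriminants, so that its component at an odd prime $p$ is $1$ or $p^*=(-1)^{(p-1)/2}p$, and its component at $2$ is $1$, $-4$ or $\pm8$. Let $D_p$ be the component of $D$, and let $f_p$ be the largest power of $p$ dividing $f$. Then $\PP(D,f)$ is the product over $p$ of the sets of pairs of components with product $D_pf_p^2$. The nonempty local sets are as follows.
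$$\begin{array}{c|c|c|l}
p&D_p&f_p=1&f_p>1\\\hline
\text{odd}&1&(1,1)&f_p=p:\ (p^*,p^*)\\
\text{odd}&p^*&(p^*,1),(1,p^*)&\text{none}\\
2&1&(1,1)&f_2=4:\ (-4,-4);\quad f_2=8:\ (8,8),(-8,-8)\\
2&-4&(-4,1),(1,-4)&f_2=4:\ (8,-8),(-8,8)\\
2&\pm8&(\pm8,1),(1,\pm8)&f_2=2:\ (-4,\mp8),(\mp8,-4)
\end{array}$$
In particular, $\#\PP(D,1)=2^{\omega(D)}$ and $\#\PP(D,f)\le2^{\omega(D)+1}$. Since $g_p(1)g_p(-1)=1+p^{-2}$, we have $t_p(D)\ge1$, and clearly $t_p(D)=1+O(p^{-2})$. The table also gives
\begin{equation}\label{euler}
\sum_{f\ge1}\frac{\#\PP(D,f)}{f^4}\prod_{p\nmid f}t_p(D)=2^{\omega(D)}\prod_p\big(t_p(D)+\beta_p(D)\big).
\end{equation}

\begin{prop}\label{mean}
Define $E_0(D,f)$ and $E_1(D,f)$ by
\begin{align*}
\sum_{\PP^*(D,f)}A(d_1)A(d_2)&=\#\PP(D,f)\prod_{p\nmid f}t_p(D)+E_0(D,f),\\
\sum_{\PP^*(D,f)}\mathrm{sgn}(d_1)A(d_1)A(d_2)&=E_1(D,f).
\end{align*}
Then, uniformly for $f\le\lambda$ and $e\in\{0,1\}$,
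$$\sum_{|D|\le X}|E_e(D,f)|\ll X(\log\lambda)^3.$$
\end{prop}

\begin{proof}
Take $Z=\lambda^{32}$, and put
$$A_Z(d)=\sum_{j\le Z}\frac{\chi_d(j)}j\sum_{k\le Z}\frac{\mu(k)\chi_d(k)}{k^2}=\sum_{k\le Z^2}b_Z(k)\chi_d(k).$$
For $k\le Z$ we have $b_Z(k)=b(k):=\varphi(k)/k^2$. In general, $|b_Z(k)|\le(1+\log k)/k$ and $\sum_k|b_Z(k)|\ll\log\lambda$.

We first replace $A$ by $A_Z$. Lemma \ref{trunc} gives $\sum_{1<|d|\le V}|A(d)-A_Z(d)|\ll VZ^{-1/8}$, and both $A(d)$ and $A_Z(d)$ are $O(\lambda)$ in our range. Summed over all pairs with $|d_1d_2|\le Xf^2$, the replacement costs $O(Xf^2\lambda^2Z^{-1/8})=O(X)$. We may then replace $\PP^*$ by $\PP$, at a cost of $O((\log\lambda)^2)$ for each $D$. As $\mathrm{sgn}(d)=\chi_d(-1)$, the sum to be evaluated is now
\begin{equation}\label{expanded}
\sum_{k_1,k_2\le Z^2}b_Z(k_1)b_Z(k_2)\sum_{\PP(D,f)}\chi_{d_1}\big((-1)^ek_1\big)\chi_{d_2}(k_2).
\end{equation}

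Put $a=(-1)^ek_1k_2$. The inner sum is a product of local sums. At an odd prime $p\mid D$, the local sum is
$$\Big(\frac{(-1)^ek_1}p\Big)+\Big(\frac{k_2}p\Big),$$
whose absolute value is at most $1+\left(\frac ap\right)$. The local sum has absolute value at most $1$ at the other odd primes, and at most $2$ at the prime $2$. So the inner sum is at most $2R_a(D)$ in absolute value. By Lemma \ref{Ra}, the terms in which $a$ is not a square contribute $O(X(\log\lambda)^3)$ in total. This finishes the case $e=1$.

There remain the terms with $e=0$ and $k_1k_2=\square$. In these we replace $b_Z$ by $b$ and drop the upper limits on $k_1$ and $k_2$. Only terms with $k_1k_2>Z$ change, so the error is $O(Z^{-1/3})$ for each pair $(d_1,d_2)$. There are $O(X\lambda)$ pairs, so this is negligible. Since $\sum_{i\ge0}b(p^i)x^i=g_p(x)$, we have
$$\sum_{k_1k_2=\square}b(k_1)b(k_2)\chi_{d_1}(k_1)\chi_{d_2}(k_2)=\prod_p\frac{g_p(x_p)g_p(y_p)+g_p(-x_p)g_p(-y_p)}2,$$
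where $x_p=\chi_{d_1}(p)$ and $y_p=\chi_{d_2}(p)$. If $p\mid f$, then $x_p=y_p=0$ and the factor is $1$. If $p\nmid f$, then $(x_p,y_p)=\pm(1,\chi_D(p))$ up to order, and the factor is $t_p(D)$. This gives the main term.
\end{proof}

\section{Proofs of the Main Theorems}

For Theorem \ref{typical}, we evaluate the cosets of small conductor with Proposition \ref{mean}, and discard the others with Lemma \ref{coset}.

\begin{proof}[Proof of Theorem \ref{typical}]
Let $\lambda=\log X$. After removing $o(X)$ of the discriminants $|D|\le X$, we may assume that $|D|>\sqrt X$, that (\ref{HR}) and the conclusion of Lemma \ref{biq} hold, and that
\begin{equation}\label{good}
\sum_{f\le\lambda^{1/3}}\frac{|E_0(D,f)|+|E_1(D,f)|}{f^4}\le\lambda^{1/3},\qquad M_F\ll\lambda\log\lambda.
\end{equation}
The first bound follows from Proposition \ref{mean} and Markov's inequality. For the second, note that $M_F\le\zeta(1+1/\lambda)L(1+1/\lambda,\chi_D)$, and apply Lemma \ref{trunc} with $Z=\lambda$.

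If $D<0$, then $u(\psi)=1$ for all $\psi$, and the unramified characters are those with $f=1$. If $D>0$, then $d_1$ and $d_2$ have the same sign. In this case $u(\psi)=\frac58+\frac38\mathrm{sgn}(d_1)$, and the unramified characters are picked out among those with $f=1$ by the factor $\frac12+\frac12\mathrm{sgn}(d_1)$. Accordingly, let $(v,w)=(1,1)$ if $D<0$, and $(v,w)=(\frac12,\frac58)$ if $D>0$. By (\ref{good}),
\begin{equation}\label{Uasymp}
U=v\,2^{\omega(D)-1}\prod_pt_p(D)+O(\lambda^{1/3}),
\end{equation}
and likewise $U^+\ll\lambda$.

By Lemma \ref{biq}, (\ref{euler}) and (\ref{good}), the characters with $q(\psi)\le\lambda^{2/3}$ contribute
\begin{equation}\label{Tasymp}
w\,2^{\omega(D)-1}\prod_p\big(t_p(D)+\beta_p(D)\big)+O(\lambda^{1/3})
\end{equation}
to $T$. Here we used that the terms $f>\lambda^{1/3}$ in (\ref{euler}) total $O(2^{\omega(D)}/\lambda)$.

For each $q$, there are $O(\tau(q))$ cosets of $H$ with $q(\psi)=q$, where $\tau$ is the divisor function. By Lemma \ref{coset}, the remaining characters contribute
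$$\ll\lambda\log\lambda\sum_{q>\lambda^{2/3}}\frac{\tau(q)}{q^{2-6/\lambda}}\ll\lambda^{1/3}(\log\lambda)^2$$
to $T$. The main terms in (\ref{Uasymp}) and (\ref{Tasymp}) are $\gg\lambda^{0.69}$, and $0.69>2/3$. Substituting into (\ref{UT}) proves the formula, as $v/w=\gamma_D$. The numerical bounds are checked in Section 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
As $F$ is totally imaginary, we have $u(\psi)=1$, $U=U^+$ and $\#H=\#\Cl_F[2]$. Also $M_F\ll_n(\log|D_F|)^n$. We may assume that $\#H/(\log|D_F|)^n$ is large in terms of $n$, since otherwise the inequality is trivial. Then $\log|D_F|\ge6$, and $U\gg\#H$ by Lemma \ref{coset}.

A coset of $H$ is determined by a character of order dividing $2$ of each $\OO_\fp^\times$. For odd $\fp$ there is one nontrivial such character, of conductor $\fp$. For $\fp\mid2$, a nontrivial one has conductor $\fp^j$ with $j\ge2$, and at most $\N\fp^{j-1}$ have this conductor. Since $\sum_{j\ge2}\N\fp^{-j-1}\le\N\fp^{-2}$, we obtain
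$$\sum_{\psi H}q(\psi)^{-2}\le\prod_\fp(1+\N\fp^{-2})=\frac{\zeta_F(2)}{\zeta_F(4)},$$
where the sum includes the trivial coset. Similarly, $\sum_{\psi H}q(\psi)^{-3/2}\ll_n1$. Lemma \ref{coset} now gives
$$T+\sigma_F\le\frac{\zeta_F(2)}{\zeta_F(4)}\,U+O_n(M_F),$$
and the inequality follows from (\ref{UT}).

For the last assertion, use the Chinese remainder theorem to choose a field $F_0$ of degree $k$ in which every prime $p\le k^2$ is inert. Then $\zeta_{F_0}(2)=1+O(1/k)$. Let $r$ be the product of the first $j$ primes $p\equiv1\pmod4$ that are unramified in $F_0$, and let $F=F_0(\sqrt{-r})$. The extensions $F(\sqrt p)/F$ with $p\mid r$ are unramified, and their compositum has degree at least $2^{j-1}$. Thus $\#\Cl_F[2]\ge2^{j-1}$, whereas $\log|D_F|\ll_{F_0}j\log j$. Since $\zeta_F(2)\le\zeta_{F_0}(2)^2$, taking $j$ large gives $h_FP_F(1)\ge2-O(1/k)$. Now let $k\to\infty$.
\end{proof}

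For Theorem \ref{wreath}, we need bounds for residues that are uniform in the degree.

\begin{theorem}[Louboutin \cite{Lo}; Stark \cite{St}]\label{residues}
If $L$ has degree $n\ge2$, then
$$\kappa_L\le\Big(\frac{e\log|D_L|}{2(n-1)}\Big)^{n-1}.$$
If $L$ is obtained from $\Q$ by a tower of normal extensions, then $\kappa_L\gg n^{-1}|D_L|^{-1/n}$, with an absolute implied constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{wreath}]
Let $m_{\rm un}$ and $m_{\rm ram}$ be the sums of $m(L)$ over the unramified and the ramified cyclic extensions $L/F$ of degree $\ell$. Then $m_{\rm ram}>0$, while $m_{\rm un}>0$ exactly when $\ell\mid h_F$. Proposition \ref{towers} gives the first two assertions, together with
\begin{equation}\label{share}
h_FP_{F,\ell}(1)=\frac{m_{\rm ram}+\ell\,m_{\rm un}}{m_{\rm ram}+m_{\rm un}}.
\end{equation}

Now let $F=\Q(\sqrt{1-2^{\ell+2}})$, where we may take $\ell$ to be large. We first check that $\ell\mid h_F$. The integer $(1+\sqrt{1-2^{\ell+2}})/2$ has trace $1$ and norm $2^\ell$, so it generates $\fp^\ell$ for a split prime $\fp$ above $2$. If $\fp$ were principal, then $F$ would be $\Q(\sqrt{-7})$, and $2^{\ell+2}-1=7y^2$. This forces $\ell+2=3k$ with $k$ odd, and one of the coprime factors $2^k-1$ and $4^k+2^k+1$ must be a square. But the first is $3$ modulo $4$, and the second lies strictly between consecutive squares. Hence $[\fp]$ has order $\ell$.

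Let $\nu=(\#\Cl_F[\ell]-1)/(\ell-1)\ge1$ be the number of unramified $L$. Each of them satisfies $|D_L|^{1/(2\ell)}=|D_F|^{1/2}\le2^{\ell/2+1}$ and $\zeta_L(2)\le\zeta(2)^{2\ell}$. Every $L$, ramified or not, has $r_2(L)=\ell$. As $\sqrt2\,\zeta(2)^2<4$, Theorem \ref{residues} gives
$$2^\ell m_{\rm un}\gg\nu\,4^{-\ell}.$$

Suppose next that $L$ is ramified, with conductor $\ff$ of norm $q$, so that $D_{L/F}=q^{\ell-1}$. A tamely ramified prime of $F$ has norm $p$ or $p^2$, congruent to $1$ modulo $\ell$, and this norm cannot be the even number $\ell+1$. A wildly ramified prime contributes at least $\ell^2$ to $q$. Thus $q\ge2\ell+1$. Since
$$\log|D_L|\le\ell(\ell+2)\log2+(\ell-1)\log q$$
and $(e\log2)/8<1/4$, for large $\ell$ we have
$$\frac{e\log|D_L|}{2(2\ell-1)}\le\min\Big(\frac q4,\ \ell+\log q\Big).$$
Theorem \ref{residues} then gives
$$2^\ell m(L)\le\frac{(\ell+\log q)^5(q/4)^{2\ell-6}}{q^{2\ell-2}}\ll16^{-\ell}\,\frac{(\ell+\log q)^5}{q^4}.$$
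The ray class group modulo $\ff$ has at most $q\,\#\Cl_F[\ell]$ characters of order $\ell$. So at most $2\nu q\tau(q)$ fields $L$ have a conductor of norm $q$. Summing over $q$, we find that $2^\ell m_{\rm ram}\ll\nu\,\ell^516^{-\ell}$. Therefore $m_{\rm ram}/m_{\rm un}\ll\ell^54^{-\ell}$, and (\ref{share}) completes the proof.
\end{proof}

\section{Examples}

Take $F=\Q(\sqrt{-5})$, which has class number $2$ and Hilbert class field $L=F(i)$. Every quartic extension of $F$ that contains $i$ has a relative integral basis, while the remaining quartic extensions are divided evenly between the two classes. Among those with $D_{K/F}\le X$, the extensions with an integral basis therefore outnumber those without one by
$$\Big(\frac{\kappa_L}{8\zeta_L(2)}+o(1)\Big)X=(0.049\ldots+o(1))X.$$

We finish by bounding the main term of Theorem \ref{typical}. Since $t_p(D)\ge1$, the odd primes satisfy
$$1\le\prod_{p>2}\Big(1+\frac{\beta_p(D)}{t_p(D)}\Big)\le\prod_{p>2}(1+p^{-4})=\frac{16}{17}\cdot\frac{105}{\pi^4}<1.0146.$$
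If $8\nmid D$, then $\beta_2(D)/t_2(D)\le9/2048$. If $8\mid D$, then $t_2(D)=7/6$ and $\beta_2(D)/t_2(D)=3/56$. This gives the ranges in Table \ref{ranges}. Equidistribution would give the value $1$ in every case.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
&$8\nmid D$&$8\mid D$\\\hline
$D<0$&$(1.98,\ 2)$&$(1.93,\ 1.95)$\\\hline
$D>0$&$(1.78,\ 1.80)$&$(1.74,\ 1.76)$\\\hline
\end{tabular}
\end{center}
\caption{Intervals containing $h_FP_F(1)$ for 100\% of quadratic fields $F$.}
\label{ranges}
\end{table}

\end{document}
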